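\documentclass[12pt,letterpaper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,times,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\lV}{\underline{V}}

\title{\scshape Levine's Hat Game with Rare Black Hats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Levine's hat game for two players when each hat is black with probability $p$. Earlier work confined the slope of the optimal winning probability $V(p)$ at $p=0$ to the interval $[1/2,\,1-1/e]$. We show that the slope exists and equals $1/2$, and that the slope at $p=1$ equals $3/2$. We then describe optimal play for small $p$: the players must arrange their leading hats in triples, and rank each triple cyclically in opposite directions. Finally, we use this description to compute the value up to an error of order $p^{10}$. With $q=1-p$,
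\[
V(p)=\frac{p}{2-p}+\frac{p^4q^2}{1-q^6}+\frac{2p^{10}q^2}{1-q^{12}}+O(p^{10}).
\]
\end{abstract}

\section{Introduction}

When a team succeeds only if all its members succeed, it gains from making their mistakes coincide. Levine's hat game isolates this motive. Each player wears a tall stack of randomly colored hats and sees every stack but her own. The players simultaneously name one position each, and they win if each has named a black hat on her own head. No strategy changes the chance that a given player is right. A strategy can only affect the \emph{correlation} between the players' successes.

How much correlation is attainable has proved hard to determine, even for two players. With fair coins the value is conjectured to be $7/20$. Buhler et al.\ (2021) study the two-player game in which each hat is black with probability $p$, and bound its value $V(p)$ from both sides. For small $p$, their bounds differ already in the leading term. They confine the slope of $V$ at zero, if it exists, to the interval from $1/2$ to $1-1/e\approx0.632$. In this paper we close that gap, and then determine the next eight terms of the expansion of $V$. By a symmetry of the game, the results apply equally near $p=1$. They do not settle the case $p=1/2$, nor Levine's conjecture that the value vanishes as the number of players grows.

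\vskip10pt
\noindent\textbf{The Leading Term.} Suppose each player names the position of the first black hat she sees. Then the team wins with probability $p/(2-p)$. In section \ref{sec:first}, Theorem \ref{th:first} shows that no strategy improves on this by more than $O(p^2)$. Hence $V'(0)=1/2$ and $V'(1)=3/2$. The main tool is a bound on the expected maximum of increasing linear functions of the hats, which does not depend on the height of the stacks. As an application, Corollary \ref{cor:graph} shows that the fractional chromatic number of a Cartesian product of two graphs can be almost twice the larger of those of its factors, and no more.

\vskip10pt
\noindent\textbf{Optimal Strategies.} Naming the first black hat amounts to ranking the positions in a linear order shared by both players. In section \ref{sec:opt} we show that optimal play departs from this in a specific way. By Theorem \ref{th:structure}, the leading positions must form a sequence of triples. The players agree on the order of the triples, and within each triple they use opposite cyclic rankings.

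This leaves one choice open, namely what to do on seeing a triple that is entirely black. Theorem \ref{th:value} resolves that choice to leading order. It shows that an explicit strategy, which has period six, is within $O(p^{10})$ of the optimum.

\subsection{Related Literature}

Buhler et al.\ (2021) is the main reference on the game. For fair coins they prove $7/20\leqslant V(1/2)\leqslant81/224$. For $p=1/b$, with $b$ an integer, their method of hints gives $V(p)\leqslant p\big(1-(1-p)^b\big)$, which is the source of the constant $1-1/e$. The cyclic rule on three hats, and the idea of passing over an all-black triple, are also from that paper. It attributes them to Carter, Reyes, Rosenberg and Tiefenbruck, and to Kariv and Yeroshkin. Bouquet et al.\ (2025) use blocks of five hats to improve the lower bound for $p<0.312$. Our main contribution is on the side of upper bounds, where we know of no earlier improvement on $1-1/e$. For the game with many players, see Alon, Friedgut, Kalai and Kindler (2023).

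The closest method is that of Heilman and Tamuz (2025). For $p=1/2$, they express the winning probability through an inner product of two matrices of first-level Fourier coefficients, and apply the Cauchy--Schwarz inequality. We begin in the same way. Their estimates use the symmetry between black and white, which is lost when $p\neq1/2$. We instead keep only the positive coefficients, and bound them by combining the correlation inequality of Harris (1960) with a variant of the bound of Hartley and David (1954) and Gumbel (1954) on expected maxima.

Our results also relate to correlated sampling, where the first-black rule is the min-hash rule of Broder (1997). Bavarian et al.\ (2020) prove its optimality when each player must choose an element of her own random set and the two choices must be \emph{equal}. In the hat game the players can also win by naming different positions, and this is why the first-black rule is not exactly optimal. One of our counting steps is the elementary half of Border's (1991) theorem on reduced-form auctions.

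\section{The Hat Game}

\subsection{Environment}

Fix $p\in(0,1)$ and write $q=1-p$. Alice and Bob each wear $h$ hats, and each hat is black with probability $p$, independently of the others. We identify a stack with its set of black positions. Alice sees Bob's stack $x\subseteq[h]$ and names a position $f(x)\in[h]$. Bob sees Alice's stack $y\subseteq[h]$ and names $g(y)\in[h]$. Alice is \emph{right} if $f(x)\in y$, and Bob is right if $g(y)\in x$. The winning probability and the value are
\[
S(f,g)=\PP\big[f(x)\in y,\ g(y)\in x\big],\qquad V(p)=\sup_h\max_{f,g}S(f,g).
\]
The positions of either stack can be relabeled without changing the game.

Each player is right with probability $p$. So the probability that both are right equals $2p-1$ plus the probability that both are wrong. Exchanging the colors gives the symmetry
\begin{equation}\label{eq:dual}
V(1-p)=1-2p+V(p).
\end{equation}

\subsection{Scores and Best Responses}

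To a pair $(f,g)$ we attach two matrices, each with rows summing to one:
\[
A_{jk}=\PP[f(x)=k\mid j\in x],\qquad B_{kj}=\PP[g(y)=j\mid k\in y].
\]
When Alice sees $x$, her \emph{score} for position $k$ is $B_k(x)=\sum_{j\in x}B_{kj}$. This is the probability that Bob is right, conditional on her own hat $k$ being black. Bob's scores are $A_j(y)=\sum_{k\in y}A_{jk}$. Since $x$ and $y$ are independent,
\begin{equation}\label{eq:S}
S(f,g)=p^2\sum_{j,k}A_{jk}B_{kj}=p\,\EE\big[B_{f(x)}(x)\big]=p\,\EE\big[A_{g(y)}(y)\big].
\end{equation}

\begin{definition}
The pair $(f,g)$ is an \textbf{equilibrium} if each player names a position of maximal score for every stack that he or she may see.
\end{definition}

Every stack has positive probability. So by \eqref{eq:S}, a pair that is optimal for its height $h$ is an equilibrium.

\section{The Leading Term}\label{sec:first}

Our first result shows that the first-black rule is optimal to first order.

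\begin{theorem}\label{th:first}
For every $p\in(0,1)$,
\[
\frac{p}{2-p}\leqslant V(p)\leqslant\frac p2+\frac{3p^2}{2}.
\]
\end{theorem}

The upper bound rests on the following inequality.

\begin{proposition}\label{pr:max}
Let $Z_k=\sum_jc_{jk}\big(\one[j\in x]-p\big)$ for finitely many $k$, where all $c_{jk}\geqslant0$. Then
\[
\EE\max_kZ_k\leqslant\Big(\frac12\sum_k\Var Z_k\Big)^{1/2}.
\]
\end{proposition}

All proofs are in the Appendix. To see the role of the proposition, note from \eqref{eq:S} that the team profits from pairs $(j,k)$ with two properties: a black hat at $j$ makes Alice more likely to name $k$, and a black hat at $k$ makes Bob more likely to name $j$. Negative effects contribute only $O(p^2)$. Proposition \ref{pr:max} limits the total size of the positive effects, because Alice can name only one position at a time. Restricting attention to positive effects matters, since it makes the $Z_k$ positively correlated. Their expected maximum is then no larger than if they were independent.

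Together with \eqref{eq:dual} and the boundary values $V(0)=0$ and $V(1)=1$, the theorem gives both slopes.

\begin{corollary}[to Theorem \ref{th:first}]
The one-sided derivatives of $V$ at the endpoints exist, with $V'(0)=1/2$ and $V'(1)=3/2$.
\end{corollary}

\subsection{Fractional Colorings of Cartesian Products}

The Cartesian product $G\,\square\,H$ of two graphs has the pairs of their vertices as its vertices. Two pairs are adjacent if they agree in one coordinate and are adjacent in the other. Its chromatic number is the larger of those of $G$ and $H$ (Sabidussi, 1957). Theorem \ref{th:first} determines how far this rule can fail for the fractional chromatic number $\chi_f$.

\begin{corollary}[to Theorem \ref{th:first}]\label{cor:graph}
Over all finite graphs $G$ and $H$,
\[
\sup\frac{\chi_f(G\,\square\,H)}{\max\{\chi_f(G),\chi_f(H)\}}=2.
\]
\end{corollary}

\section{Optimal Strategies}\label{sec:opt}

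\subsection{Strategies Built from Triples}

Let $C_1,C_2,\dots$ be disjoint triples of positions, each identified with $\ZZ_3$. A stack \emph{starts at} $C_r$ if it meets $C_r$ and misses $C_1,\dots,C_{r-1}$. It is \emph{mixed} on a triple if it contains one or two of the three positions. The \emph{triple rule} tells a player what to name on seeing a mixed triple:
\begin{itemize}
\item if $j$ is the only black position, either player names $j$;
\item if $u$ is the only white position, Alice names $u-1$ and Bob names $u+1$.
\end{itemize}

\begin{definition}
The pair $(f,g)$ is \textbf{cyclic at level} $r$ if a player who sees a stack starting at $C_r$ never names a position in $C_1\cup\dots\cup C_{r-1}$, and follows the triple rule on $C_r$ whenever that stack is mixed on $C_r$.
\end{definition}

Let $\PP^r$ denote probability conditional on both stacks missing $C_1,\dots,C_{r-1}$, and let $S_r$ be the winning probability under $\PP^r$. Write
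\[
W=p^2(1+q^2+q^4)+p^4q^2 .
\]

\begin{proposition}\label{pr:account}
If $(f,g)$ is cyclic at level $r$, then $S_r=W+\Delta_r+q^6S_{r+1}$, where
\begin{align}
\Delta_r={}&\PP^r\big[x\supseteq C_r,\ y\supseteq C_r,\ \text{both are wrong}\big]\nonumber\\
&-\PP^r\big[x\supseteq C_r,\ y\cap C_r=\varnothing,\ \text{only Alice is right}\big]\label{eq:Delta}\\
&-\PP^r\big[y\supseteq C_r,\ x\cap C_r=\varnothing,\ \text{only Bob is right}\big].\nonumber
\end{align}
\end{proposition}

A player who sees an all-black triple may name a position inside it. If both players always do so, then $\Delta_r=0$. The player may instead \emph{pass} to a later triple. By \eqref{eq:Delta}, passing helps when it makes the two players wrong together. It hurts when it conflicts with a partner who moved on because he or she saw no black hat.

The \emph{alternating strategy} avoids all such conflicts. A player who sees a stack starting at $C_r$ follows the triple rule if the stack is mixed on $C_r$. If the stack contains $C_r$, Alice names $2\in C_r$ and Bob names $0\in C_r$, with one exception. Suppose $r$ is odd and the stack has exactly one white position $u$ in $C_{r+1}$. Then Alice follows the triple rule on $C_{r+1}$ if $u\neq0$, and Bob does so if $u\neq2$.

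\begin{proposition}\label{pr:lower}
As $h\to\infty$, the winning probability of the alternating strategy tends to
\[
\lV(p)=\frac{p}{2-p}+\frac{p^4q^2}{1-q^6}+\frac{2p^{10}q^2}{1-q^{12}}.
\]
\end{proposition}

\subsection{Optimal Play Uses Triples}

A strategy is an arbitrary function of a stack of arbitrary height. The next result shows that for small $p$, optimality nevertheless forces the structure just described.

\begin{theorem}\label{th:structure}
For every $R$ there is $p_R>0$ with the following property. Let $p<p_R$, and let $(f,g)$ be an equilibrium with $S(f,g)\geqslant V(p)-p^5$. Then, after relabeling positions, there are disjoint triples $C_1,\dots,C_{R+1}$ such that for every $r\leqslant R$:
\begin{enumerate}
\item The pair $(f,g)$ is cyclic at level $r$.
\item Suppose a player sees a stack that starts at $C_r$ and contains $C_r$, and names a position outside $C_r$. Then either the stack contains $C_{r+1}$, or it has exactly one white position in $C_{r+1}$ and the player follows the triple rule on $C_{r+1}$.
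\end{enumerate}
\end{theorem}

The proof has three parts. First, near-equality in Theorem \ref{th:first} implies that each player behaves roughly as if she ranked the positions and named the best black one. A player who sees two leading black hats must choose between them. In the limit as $p\to0$, these choices define two tournaments on the positions, one for each player, possibly with randomized edges.

Second, optimality restricts the tournaments. Each must be a best response to the other. Moreover, deleting a position from both stacks leaves a game of the same kind, which cannot be won with probability above $V(p)$. Since triples do better than the first-black rule, it follows that every leading position must contribute to the improvement. A counting argument shows that only opposite cyclic triples meet both requirements.

Third, in this configuration the relevant scores are separated by gaps of order $p$. So the approximate description becomes exact when $p$ is small.

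\subsection{The Value to Ninth Order}

Theorem \ref{th:structure} reduces the problem to deciding when to pass. Passing from $C_r$ to $C_{r+1}$ can gain about $2p^{10}$, but it conflicts with passing from $C_{r+1}$ to $C_{r+2}$. To leading order, the best compromise is to pass at every other level.

\begin{theorem}\label{th:value}
As $p\to0$,
\[
V(p)=\lV(p)+O(p^{10})\qquad\text{and}\qquad V(1-p)=1-2p+\lV(p)+O(p^{10}).
\]
\end{theorem}

The expansion begins $V(p)=\frac12p+\frac14p^2+\frac7{24}p^3+\frac7{48}p^4+\cdots$. Cyclic triples add about $p^3/6$ to the first-black rule, and passing adds about $p^9/6$ more.

\section{Conclusion}

We have determined the value of the two-player hat game near both ends of the range of $p$. A shared linear ranking of the positions is optimal to first order, and the best correction to it comes from opposite cyclic rankings of triples. These are the triples that appear in the conjectured optimal strategies for fair coins.

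Theorem \ref{th:first} is explicit for all $p$. The proof of Theorem \ref{th:structure} uses compactness, and gives no numerical value for $p_R$. A quantitative version would show how far the triple structure persists. We expect that reaching $p=1/2$ would need further ideas.

\section*{References}

\vskip5pt\noindent Alon, Noga, Ehud Friedgut, Gil Kalai, and Guy Kindler. (2023) ``The Success Probability in Levine's Hat Problem, and Independent Sets in Graphs.'' \emph{SIAM Journal on Discrete Mathematics} \textbf{37}. arXiv:2208.06858.

\vskip5pt\noindent Bavarian, Mohammad, Badih Ghazi, Elad Haramaty, Pritish Kamath, Ronald L. Rivest, and Madhu Sudan. (2020) ``Optimality of Correlated Sampling Strategies.'' \emph{Theory of Computing} \textbf{16}.

\vskip5pt\noindent Border, Kim C. (1991) ``Implementation of Reduced Form Auctions: A Geometric Approach.'' \emph{Econometrica} \textbf{59}: 1175--1187.

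\vskip5pt\noindent Bouquet, Cl\'ement, Salah Chikhi, Timoth\'e Charles, Yanghao Zhou, and Eric Wang. (2025) ``An Analytical Framework for the Levine Hats Problem: New Strategies, Bounds and Generalizations.'' arXiv:2508.01737.

\vskip5pt\noindent Broder, Andrei Z. (1997) ``On the Resemblance and Containment of Documents.'' \emph{Proceedings of Compression and Complexity of Sequences}: 21--29.

\vskip5pt\noindent Buhler, Joe, Chris Freiling, Ron Graham, Jonathan Kariv, James R. Roche, Mark Tiefenbruck, Clint Van Alten, and Dmytro Yeroshkin. (2021) ``On Levine's Notorious Hat Puzzle.'' \emph{Integers} \textbf{21A}: A8. arXiv:1407.4711.

\vskip5pt\noindent Gumbel, Emil J. (1954) ``The Maxima of the Mean Largest Value and of the Range.'' \emph{Annals of Mathematical Statistics} \textbf{25}: 76--84.

\vskip5pt\noindent Harris, Theodore E. (1960) ``A Lower Bound for the Critical Probability in a Certain Percolation Process.'' \emph{Proceedings of the Cambridge Philosophical Society} \textbf{56}: 13--20.

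\vskip5pt\noindent Hartley, H. O., and H. A. David. (1954) ``Universal Bounds for Mean Range and Extreme Observation.'' \emph{Annals of Mathematical Statistics} \textbf{25}: 85--99.

\vskip5pt\noindent Heilman, Steven, and Omer Tamuz. (2025) ``A Fourier Approach to Levine's Hat Puzzle.'' arXiv:2503.09042.

\vskip5pt\noindent Sabidussi, Gert. (1957) ``Graphs with Given Group and Given Graph-Theoretical Properties.'' \emph{Canadian Journal of Mathematics} \textbf{9}: 515--525.

\appendix
\section{Proofs}

Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or matrix. For a vector $c$ and a set $x$ we write $c(x)=\sum_{j\in x}c_j$. A maximum over the empty set is $0$.

\subsection{Proof of Proposition \ref{pr:max}}

Harris's inequality states that $\PP[E\cap E']\geqslant\PP[E]\,\PP[E']$ for decreasing events under a product measure. The events $\{Z_k\leqslant z\}$ are decreasing, so $\PP[\max_kZ_k\leqslant z]\geqslant\prod_k\PP[Z_k\leqslant z]$. Hence $\EE\max_kZ_k\leqslant\EE\max_kY_k$, where the $Y_k$ are independent and $Y_k$ has the law of $Z_k$.

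Break ties between variables with different indices in favor of the lower index. Let $\varphi_k(z)$ be the probability that $Y_k$ is the largest, given $Y_k=z$. This function is nonnegative and nondecreasing. Since $\EE Y_k=0$, the Cauchy--Schwarz inequality gives
\[
\EE\max_kY_k=\sum_k\EE\big[Y_k\varphi_k(Y_k)\big]\leqslant\Big(\sum_k\Var Y_k\Big)^{1/2}\Big(\sum_k\Var\varphi_k(Y_k)\Big)^{1/2}.
\]
Let $Y'$ be an independent copy of the vector $Y$. Then
\[
\Var\varphi_k(Y_k)=\EE\big[(\varphi_k(Y_k)-\varphi_k(Y_k'))^2\,\one[Y_k>Y_k']\big]\leqslant\EE\big[\varphi_k(Y_k)^2\,\one[Y_k>Y'_k]\big].
\]
The right side is the probability that $Y_k>Y'_k$ and that $Y_k$ beats $Y_l$ and $Y'_l$ for all $l\neq k$. These events, together with their mirror images under $Y\leftrightarrow Y'$, are pairwise disjoint. So $\sum_k\Var\varphi_k(Y_k)\leqslant1/2$. \qed

\subsection{Proof of Theorem \ref{th:first}}

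Under the first-black rule the team wins when the two stacks have the same first black position. As $h\to\infty$ this has probability $\sum_{r\geqslant0}p^2q^{2r}=p/(2-p)$.

Now take any pair $(f,g)$. Let $\rho_k=\PP[f(x)=k]$ and $\pi_j=\PP[g(y)=j]$, and put
\[
\hat A_{jk}=\max\{A_{jk}-\rho_k,0\},\qquad\hat B_{kj}=\max\{B_{kj}-\pi_j,0\}.
\]
Apply Proposition \ref{pr:max} with $c=\hat A$. We have $\EE Z_{f(x)}=p\sum_{j,k}\hat A_{jk}(A_{jk}-\rho_k)=p\|\hat A\|^2$, and $\sum_k\Var Z_k=pq\|\hat A\|^2$. The same applies to $\hat B$, so
\begin{equation}\label{eq:norm}
p\|\hat A\|^2\leqslant q/2,\qquad p\|\hat B\|^2\leqslant q/2 .
\end{equation}
Next, $A_{jk}B_{kj}\leqslant\hat A_{jk}B_{kj}+\rho_kB_{kj}\leqslant\hat A_{jk}\hat B_{kj}+\pi_jA_{jk}+\rho_kB_{kj}$. Each of the last two terms sums to $1$ over $(j,k)$. By \eqref{eq:S},
\begin{equation}\label{eq:inner}
S(f,g)\leqslant p^2\sum_{j,k}\hat A_{jk}\hat B_{kj}+2p^2 .
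\end{equation}
By \eqref{eq:norm} and Cauchy--Schwarz, the right side is at most $pq/2+2p^2=p/2+3p^2/2$. \qed

\subsection{Proof of Corollary \ref{cor:graph}}

Let $1/p=\max\{\chi_f(G),\chi_f(H)\}$. Each graph has a random independent set that contains every vertex with probability exactly $p$. Draw an infinite sequence of such sets for each graph, all independently. Label each vertex by the index of the first set containing it. The pairs of vertices with equal labels form an independent set of $G\,\square\,H$, which contains each pair with probability $p/(2-p)$. So $\chi_f(G\,\square\,H)\leqslant2/p-1$.

For the converse, fix $\varepsilon\in(0,1)$ and $\lambda\geqslant\varepsilon^{-3}$, and let $p=\lambda/h$ with $h$ large. The vertices of $G$ are the sets $x\subseteq[h]$ with $\big||x|-\lambda\big|\leqslant\varepsilon\lambda$, and two sets are adjacent if they are disjoint. The sets containing a uniformly random position form an independent set, which shows that $\chi_f(G)\leqslant1/((1-\varepsilon)p)$. Weight each vertex by its probability as a stack. By Chebyshev's inequality the total weight is at least $1-\varepsilon$.

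A nonempty independent set of $G$ whose members have no common position has weight at most $4\lambda^2p^2$. Indeed, fix a member $x_0$, and for each $j\in x_0$ a member $x_j$ not containing $j$. Every member then contains some $j\in x_0$ and some element of $x_j$.

Let $E$ be an independent set of $G\,\square\,G$. Each section of $E$ is independent in $G$. Let $f(x)$ be a position common to all $y$ with $(x,y)\in E$, if there is one, and define $g(y)$ in the same way. Every $(x,y)\in E$ for which both positions exist is a win for $(f,g)$. So $E$ has product weight at most $V(p)+8\lambda^2p^2$, and
\[
\chi_f(G\,\square\,G)\geqslant\frac{(1-\varepsilon)^2}{V(p)+8\lambda^2p^2}.
\]
By Theorem \ref{th:first}, $\liminf_{h\to\infty}\chi_f(G\,\square\,G)/\chi_f(G)\geqslant2(1-\varepsilon)^3$. \qed

\subsection{Proof of Proposition \ref{pr:account}}

All probabilities are under $\PP^r$. If both stacks miss $C_r$, the contribution to $S_r$ is $q^6S_{r+1}$. If one misses $C_r$ and the other is mixed on it, the team loses.

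Suppose both are mixed on $C_r$. With one black position each, there are three winning cases. With one black position in one stack and two in the other, there are six. If $x$ and $y$ have single white positions $u$ and $v$, both players are wrong when $v=u-1$, and both are right in the other six cases. The total contribution is $3p^2q^4+6p^3q^3+6p^4q^2$.

It remains to count the wins in which some stack contains $C_r$. The probability that $x\supseteq C_r$ and Alice is right is $p^4$. On this event Bob is also right whenever $y$ is mixed on $C_r$. Hence
\begin{align*}
\PP^r[x\supseteq C_r,\ \text{win}]=p^4&-\PP^r[x,y\supseteq C_r,\ \text{only Alice is right}]\\
&-\PP^r[x\supseteq C_r,\ y\cap C_r=\varnothing,\ \text{only Alice is right}].
\end{align*}
Add the same identity for $y$, and subtract $\PP^r[x,y\supseteq C_r,\ \text{win}]$. The result is $2p^4-p^6+\Delta_r$. Finally, $3p^2q^4+6p^3q^3+6p^4q^2+2p^4-p^6=W$. \qed

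\subsection{Proof of Proposition \ref{pr:lower}}

Use the first $2\lfloor h/6\rfloor$ triples. The strategy is cyclic at each of these levels. For even $r$ nobody passes, so $\Delta_r=0$.

Let $r$ be odd. The first event in \eqref{eq:Delta} occurs exactly when both players pass and the white positions $u$ of $x$ and $v$ of $y$ in $C_{r+1}$ satisfy $v=u-1$. Since $u\neq0$ and $v\neq2$, there are two such pairs $(u,v)$. So this event has probability $2p^{10}q^2$.

The second event is impossible. It would require that Alice passes, that $y$ starts at $C_{r+1}$ and contains $u-1$, and that Bob names $u$. But the triple rule never has Bob name $u$ when $u-1$ is black, and if $y\supseteq C_{r+1}$ he names $0\neq u$. The third event is impossible for the same reason.

Thus $S_r=(1+q^6)W+2p^{10}q^2+q^{12}S_{r+2}$ for odd $r$. Iterating and letting $h\to\infty$ proves the claim, because
\begin{equation}\label{eq:lV}
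(1-q^{12})\lV(p)=(1+q^6)W+2p^{10}q^2 .
\end{equation}
\qed

\subsection{Proof of Theorem \ref{th:structure}}

Take any sequence $p\to0$, and for each term an equilibrium $(f,g)$ with $S(f,g)\geqslant V(p)-p^5$. It suffices to show that the conclusion holds along a subsequence. All asymptotic notation refers to this sequence, and we pass to subsequences freely. Each statement below has a mirror image with the players exchanged, which we use without separate proof.

Write $s(x)=\max_kB_k(x)$ and $t(y)=\max_jA_j(y)$. By \eqref{eq:S} and Theorem \ref{th:first}, $\EE s=\EE t\to1/2$. Also $S(f,g)\geqslant p/2$ for small $p$, so \eqref{eq:norm} and \eqref{eq:inner} give
\begin{equation}\label{eq:close}
\|\hat A-\hat B^{\top}\|^2\leqslant\frac qp-2\Big(\frac1{2p}-2\Big)=3 .
\end{equation}

\vskip10pt
\noindent\textbf{Step 1.} We first show that scores are essentially determined by single hats.

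\begin{lemma}\label{lem:coarse}
\begin{enumerate}[(a)]
\item The laws of $s(x)$ and $t(y)$ converge to the uniform law on $[0,1]$.
\item $\max_{j,k}|A_{jk}-B_{kj}|\to0$.
\item There is a sequence $\eta\to0$ such that, with probability $1-o(p)$, we have $B_k(x)\leqslant\max_{j\in x}B_{kj}+\eta$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma]
For a vector $c\geqslant0$, let $\nu(c)=\|c\|^2-\max_jc_j^2$. This is the squared distance from $c$ to the set of vectors with at most one nonzero coordinate. We claim that if $\sum_jc_j\leqslant1$ and $\eta^2\geqslant6p$, then
\begin{equation}\label{eq:excess}
\PP\Big[c(x)\geqslant\max_{j\in x}c_j+\eta\Big]\leqslant16p^2\nu(c)/\eta^4 .
\end{equation}
Let $\xi_j=\one[j\in x]-p$ and $Q=\sum_{i\neq j}c_ic_j\xi_i\xi_j$. Then
\[
Q=\Big(\sum_jc_j\xi_j\Big)^2-\sum_jc_j^2\xi_j^2\geqslant c(x)\Big(c(x)-\max_{j\in x}c_j\Big)-3p,
\]
so $Q\geqslant\eta^2/2$ on the event in \eqref{eq:excess}. Also $\EE Q^2=2p^2q^2\sum_{i\neq j}c_i^2c_j^2\leqslant4p^2\nu(c)$. Markov's inequality gives \eqref{eq:excess}.

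(a) Let $n_k=\max_j\hat A_{jk}$ and $M(y)=\max_{k\in y}n_k$. Fix $\eta>0$ and apply \eqref{eq:excess} to every row of $\hat A$. By \eqref{eq:norm}, with probability $1-O(p)$,
\[
M(y)\leqslant t(y)\leqslant M(y)+\eta+\rho(y).
\]
Since $\EE\rho(y)=p$ and $\eta$ is arbitrary, $\EE|t-M|\to0$. Hence $\EE M\to1/2$.

Sort the $n_k$ as $n_{(1)}\geqslant n_{(2)}\geqslant\cdots$ and pad the list with zeros. Then $M$ has the law of $n_{(K)}$, where $\PP[K=r]=pq^{r-1}$. Expanding the square and using \eqref{eq:norm},
\begin{equation}\label{eq:stab}
p\sum_{r\geqslant1}\big(n_{(r)}-q^{r-1}\big)^2+p\big(\|\hat A\|^2-\|n\|^2\big)=p\|\hat A\|^2-2\,\EE M+\frac1{2-p}\leqslant o(1).
\end{equation}
Both terms on the left are nonnegative, so both tend to zero. In particular $\EE(n_{(K)}-q^{K-1})^2\to0$. The law of $q^{K-1}$ tends to the uniform law, which proves (a).

(b) We have $B_{kj}=\PP[g(y\cup\{k\})=j]$. On this event, $t(y)\leqslant t(y\cup\{k\})\leqslant A_{jk}+A_j(y)$. Since $\EE A_j(y)=p$, part (a) gives, uniformly in $j$ and $k$,
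\[
B_{kj}\leqslant\PP\big[t(y)\leqslant A_{jk}+\sqrt p\,\big]+\sqrt p\leqslant A_{jk}+o(1).
\]
The mirror inequality completes (b).

(c) In the same way, $\pi_j\leqslant\PP[t(y)\leqslant\sqrt p\,]+\sqrt p\to0$ uniformly in $j$. So $\pi(x)$ has mean $p$ and variance $o(p)$, and $\PP[\pi(x)\geqslant\eta]=o(p)$ for each fixed $\eta>0$.

The sum of $\nu$ over the columns of $\hat A$ is $\|\hat A\|^2-\|n\|^2$, which is $o(1/p)$ by \eqref{eq:stab}. By \eqref{eq:close}, the sum of $\nu$ over the rows of $\hat B$ is also $o(1/p)$. Apply \eqref{eq:excess} to these rows, and use $B_k(x)\leqslant\hat B_k(x)+\pi(x)$. With probability $1-o(p)$ we get $B_k(x)\leqslant\max_{j\in x}B_{kj}+2\eta$ for all $k$. Now let $\eta$ tend to zero sufficiently slowly.
\end{proof}

The pairs $(j,k)$ with $A_{jk}>1/2$ and $B_{kj}>1/2$ form a matching, because rows sum to one. Relabel Alice's stack so that these pairs are $(j,j)$ for $j$ in a set $T$. Put
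\[
a_j=1-A_{jj},\qquad b_j=1-B_{jj},\qquad N(\delta)=\big|\{j\in T:b_j\leqslant\delta\}\big|.
\]
By part (b), for small $p$ every entry of $A$ or $B$ that is at least $3/4$ is a diagonal entry indexed by $T$. By parts (a) and (c), $N(\delta)\to\infty$ for each fixed $\delta>0$. On the other hand, $1-q^{N(\delta)}\leqslant\PP[s(x)\geqslant1-\delta]$. So $N(\delta)=o(1/p)$ whenever $\delta\to0$.

We can sharpen this bound. Let $\delta\to0$, and let $J$ be the set of size $N=N(\delta)$ just defined. Then
\[
p\sum_{j\in J}(1-b_j)=\PP[g(y)\in J\cap y]\leqslant1-q^N,
\]
which is Border's inequality. It gives $N\delta\geqslant\sum_{r=0}^{N-1}(1-q^r)\geqslant(1-o(1))\,pN(N-1)/2$. Therefore
\begin{equation}\label{eq:count}
N(\delta)\leqslant1+3\delta/p .
\end{equation}

\vskip10pt
\noindent\textbf{Step 2.} We next identify what Alice names when she sees a leading hat and does not name it.

\begin{lemma}\label{lem:rival}
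Fix $\theta\in(0,1)$ and a sequence $\delta\to0$. The following holds uniformly over $j\in T$ with $b_j\leqslant\delta$. Given $j\in x$, with conditional probability $1-o(p)$, either $f(x)=j$, or $f(x)=i$ for some $i\in T\cap x$ with
\[
1-s(x)\geqslant(1-\theta)(b_i-2p).
\]
\end{lemma}

\begin{proof}[Proof of Lemma]
Suppose $j\in x$ and $f(x)=k\neq j$. By Lemma \ref{lem:coarse}(b), $a_j=o(1)$ and $B_{kj}\leqslant A_{jk}+o(1)=o(1)$. Since $B_k(x)\geqslant B_j(x)\geqslant1-\delta$, we get $B_k(x\setminus\{j\})\geqslant1-o(1)$. The set $x\setminus\{j\}$ is distributed as a stack conditioned to miss $j$, so Lemma \ref{lem:coarse}(c) applies to it. Outside an event of conditional probability $o(p)$, some $i\in x\setminus\{j\}$ has $B_{ki}\geqslant1-o(1)$. Then $k=i$, and $i$ lies in $T'=\{i\in T:b_i\leqslant\delta'\}$ for a suitable sequence $\delta'\to0$.

Apply the mirror image of this conclusion to the positions $i\in T'$. Given $i\in y$, it says that $g(y)\in y$ with probability $1-o(p)$. Hence $B_{ij}\leqslant p+o(p)\leqslant2p$ for $i\in T'$ and $j\neq i$.

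Given $i,j\in x$, the variable $B_i(x\setminus\{i,j\})$ has mean $p(b_i-B_{ij})$. So it exceeds $\theta(b_i-B_{ij})$ with probability at most $p/\theta$. Given $j\in x$, the probability that this happens for some $i\in T'\cap x$ other than $j$ is at most $|T'|p^2/\theta=o(p)$. When it does not happen, $f(x)=i$ gives
\[
1-s(x)=b_i-B_{ij}-B_i(x\setminus\{i,j\})\geqslant(1-\theta)(b_i-2p).\qedhere
\]
\end{proof}

Take $\theta=1/2$ and note that $1-s(x)\leqslant b_j$ when $j\in x$. The position $i$ in the lemma then satisfies
\begin{equation}\label{eq:rival}
b_i\leqslant2b_j+2p .
\end{equation}
Hence $a_j\leqslant pN(2b_j+2p)+o(p)$. By \eqref{eq:count} and symmetry, for $j\in T$ with $a_j$ or $b_j$ tending to zero,
\begin{equation}\label{eq:compare}
a_j\leqslant6b_j+8p,\qquad b_j\leqslant6a_j+8p .
\end{equation}

\vskip10pt
\noindent\textbf{Step 3.} We now compare the game with the game in which one position is deleted. Let $\PP_j$ and $\EE_j$ be conditional on $j\in x\cap y$, and define
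\[
G_j=\EE_j\big[B_{f(x)}(x)-B_j(x)\big],\quad H_j=\EE_j\big[A_{g(y)}(y)-A_j(y)\big],\quad w_j=\PP_j[\text{both are wrong}].
\]

\begin{lemma}\label{lem:delete}
Take any sequence of pairs, not necessarily equilibria, with $S(f,g)\geqslant V(p)-o(p^4)$. Then, uniformly in $j$,
\[
G_j+H_j-w_j\geqslant p^2/3-o(p^2).
\]
\end{lemma}

\begin{proof}[Proof of Lemma]
Since $\EE_jB_j(x)=1-qb_j$, the probability of a win with $j\in x$ is $p^2(1-qb_j+G_j)$. Likewise, the probability of a win with $j\in y$ is $p^2(1-qa_j+H_j)$. Under $\PP_j$, Alice is right with probability $1-qa_j$ and Bob with probability $1-qb_j$. So the probability of a win with $j\in x\cap y$ is $p^2(1-qa_j-qb_j+w_j)$.

Given $j\notin x\cup y$, the players face the same game on the remaining positions, and win with probability at most $V(p)$. By inclusion and exclusion,
\[
S(f,g)\leqslant p^2(1+G_j+H_j-w_j)+q^2V(p).
\]
Finally, Proposition \ref{pr:lower} gives $(1-q^2)V(p)\geqslant p^2+p^4q^2/(1+q^2+q^4)$.
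\end{proof}

Number the elements of $T$ as $1,2,\dots$, in both stacks, so that $b_1\leqslant b_2\leqslant\cdots$. Pass to a subsequence on which each ratio $b_j/p$ converges in $[0,\infty]$.

\begin{lemma}\label{lem:tight}
For each fixed $j$, both $a_j$ and $b_j$ are $O(p)$.
\end{lemma}

\begin{proof}[Proof of Lemma]
By \eqref{eq:compare} it suffices to treat $b_j$. If the claim fails, the set $I$ of indices with $\lim b_j/p<\infty$ is finite. Let $a_*$ and $b_*$ be the minima of $a_j$ and $b_j$ over $T\setminus I$. Both tend to zero. By \eqref{eq:compare}, both $a_*/p$ and $b_*/p$ tend to infinity. The rest of the argument is symmetric, so assume $b_*\leqslant a_*$. Choose $j\in T\setminus I$ with $b_j=b_*$. Then $b_*\leqslant a_j\leqslant7b_*$.

Under $\PP_j$, the event $f(x)\neq j$ has probability $a_j$. On it, the integrand of $G_j$ is at most $b_*-(1-s(x))$. The event $x\cap I\neq\varnothing$ has probability $O(p)$. So by Lemma \ref{lem:rival}, we have $1-s(x)\geqslant(1-\theta)(b_*-2p)$ on all of $\{f(x)\neq j\}$ except a part of probability $O(p)$. This and the mirror argument give
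\[
G_j\leqslant\theta a_jb_*+o(b_*^2),\qquad H_j\leqslant a_jb_*-(1-\theta)b_*^2+o(b_*^2).
\]
A player who names a position other than $j$ is right with probability $p$. Hence $w_j\geqslant a_jb_*-p(a_j+b_*)$. Altogether,
\[
G_j+H_j-w_j\leqslant(8\theta-1)b_*^2+o(b_*^2).
\]
With $\theta=1/10$ this contradicts Lemma \ref{lem:delete}.
\end{proof}

\vskip10pt
\noindent\textbf{Step 4.} We pass to the limit. Let $e$ and $e'$ be nonnegative arrays indexed by ordered pairs of distinct positive integers, with finitely many nonzero entries in each row. Write $\alpha_j=\sum_ie_{ji}$ and $\beta_j=\sum_ie'_{ji}$. Call a sequence of pairs \emph{regular with limit $(e,e')$} if $S(f,g)\geqslant V(p)-o(p^4)$ and, for all fixed $i\neq j$,
\begin{align*}
\PP[f(x)=i,\ i\in x\mid j\in x]&=pe_{ji}+o(p),& a_j&=p\alpha_j+o(p),\\
\PP[g(y)=i,\ i\in y\mid j\in y]&=pe'_{ji}+o(p),& b_j&=p\beta_j+o(p).
\end{align*}
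The pairs in a regular sequence need not be equilibria.

Our sequence has a regular subsequence. Indeed, fix $j$. By Lemma \ref{lem:tight} and \eqref{eq:count}--\eqref{eq:compare}, the positions $i$ in Lemma \ref{lem:rival} and in its mirror image have bounded index. A diagonal argument then provides the limits.

In any regular sequence, $A_{ji}=pe_{ji}+o(p)$ and $B_{ji}=pe'_{ji}+o(p)$. Given $i,j\in x$, Alice names $i$ with probability tending to $e_{ji}$, and names a third position with probability tending to zero. So $e_{ij}+e_{ji}=1$, and likewise $e'_{ij}+e'_{ji}=1$. Define
\[
\Gamma_{ji}=(\beta_j-e'_{ji})-(\beta_i-e'_{ij}),\qquad\Gamma'_{ji}=(\alpha_j-e_{ji})-(\alpha_i-e_{ij}).
\]
Given $i,j\in x$, the other hats contribute $O(p^2)$ in expectation to $B_i(x)$ and to $B_j(x)$. Hence
\begin{equation}\label{eq:gap}
\EE\Big[\,\big|B_i(x)-B_j(x)-p\Gamma_{ji}\big|\ \Big|\ i,j\in x\Big]=o(p).
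\end{equation}

A \emph{rounding} of $(e,e')$ replaces each fractional pair $(e_{ij},e_{ji})$ or $(e'_{ij},e'_{ji})$ by $(0,1)$ or by $(1,0)$, with arbitrary choices.

\begin{lemma}\label{lem:limit}
The limit of a regular sequence, and every rounding of that limit, satisfies the following conditions and their mirror images:
\begin{gather}
e_{ji}>0\ \Rightarrow\ \Gamma_{ji}\geqslant0,\label{eq:BR}\\
\sum_ie_{ji}\Gamma_{ji}>\sum_le'_{jl}(\alpha_l-e_{lj})\quad\text{for every }j.\label{eq:DEL}
\end{gather}
\end{lemma}

\begin{proof}[Proof of Lemma]
Change Alice's answer from $i$ to $j$ on the event $\{i,j\in x,\ f(x)=i\}$. By \eqref{eq:S} and \eqref{eq:gap}, the winning probability changes by $-p^4e_{ji}\Gamma_{ji}+o(p^4)$. It cannot rise above $V(p)$, which proves \eqref{eq:BR}.

Next we estimate the terms of Lemma \ref{lem:delete}. Under $\PP_j$, the events $\{f(x)=i,\ i\in x\}$ with $e_{ji}>0$ cover $\{f(x)\neq j\}$ up to probability $o(p)$. On the remainder, the integrand of $G_j$ is at most $b_j=O(p)$. So \eqref{eq:gap} and its mirror image give
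\[
G_j\leqslant p^2\sum_ie_{ji}\Gamma_{ji}+o(p^2),\qquad H_j\leqslant p^2\sum_le'_{jl}\Gamma'_{jl}+o(p^2).
\]
For $i\neq l$, both players are wrong on the event $\{f(x)=i\in x,\ l\notin x\}\cap\{g(y)=l\in y,\ i\notin y\}$. Therefore
\[
w_j\geqslant p^2\sum_{i\neq l}e_{ji}e'_{jl}-o(p^2)=p^2\sum_le'_{jl}(\alpha_j-e_{jl})-o(p^2).
\]
Substituting these three bounds in Lemma \ref{lem:delete} proves \eqref{eq:DEL}.

Finally, suppose $0<e_{ji}<1$. Since $\Gamma_{ij}=-\Gamma_{ji}$, condition \eqref{eq:BR} forces $\Gamma_{ji}=0$. The change made in the first paragraph then costs $o(p^4)$. Given $l\in x$, for any $l\notin\{i,j\}$, it affects an event of probability at most $p^2$. So it produces a regular sequence with $e_{ji}=0$, $e_{ij}=1$, and all other entries unchanged. In this way we can round any finite set of pairs as we wish. Rounding never enlarges the support of a row, so each instance of \eqref{eq:BR} or \eqref{eq:DEL} depends on a fixed finite set of entries. Hence the conditions hold for every rounding.
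\end{proof}

\vskip10pt
\noindent\textbf{Step 5.} We solve the limit problem. When $e$ and $e'$ take values in $\{0,1\}$, they are tournaments. We say that $i$ \emph{beats} $j$ for Alice if $e_{ji}=1$, and for Bob if $e'_{ji}=1$. Thus $\alpha_j$ and $\beta_j$ count the positions that beat $j$.

\begin{lemma}\label{lem:tour}
Suppose $e$ and $e'$ are tournaments on the positive integers, with all $\alpha_j$ and $\beta_j$ finite, that satisfy \eqref{eq:BR}, \eqref{eq:DEL} and their mirror images. Then the positions split into triples $C_1,C_2,\dots$ such that, in both tournaments, every position beats all positions in later triples. On each triple the two tournaments are opposite cycles.
\end{lemma}

\begin{proof}[Proof of Lemma]
Let $\alpha=\min_j\alpha_j$ and $\beta=\min_j\beta_j$. By symmetry assume $\beta\leqslant\alpha$. Let $C=\{j:\beta_j=\beta\}$. Counting Bob's edges within finite subsets of $C$ shows that $|C|\leqslant2\beta+1$.

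Let $j\in C$, and suppose $i$ beats $j$ for Alice. By \eqref{eq:BR}, $\Gamma_{ji}=\beta-\beta_i+1-2e'_{ji}\geqslant0$. Hence $e'_{ji}=0$, and $\Gamma_{ji}$ equals $1$ if $i\in C$ and $0$ otherwise. In particular no position beats $j$ for both players, so $e'_{jl}=1$ implies $e_{lj}=1$. Let $d_j$ be the number of positions in $C$ that beat $j$ for Alice. Condition \eqref{eq:DEL} now reads
\begin{equation}\label{eq:dj}
d_j\geqslant1+\sum_{l:\,e'_{jl}=1}(\alpha_l-1)\geqslant1+\beta(\alpha-1).
\end{equation}
The average of $d_j$ over $C$ is $(|C|-1)/2\leqslant\beta$. So $\beta\geqslant1+\beta(\alpha-1)$. Together with $\beta\leqslant\alpha$, this forces $\alpha=\beta=1$. Then $|C|=3$ and every $d_j$ equals $1$.

Thus Alice's tournament is a cycle on $C$, and Bob's is the opposite cycle. Equality in \eqref{eq:dj} gives $\alpha_l=1$ for every $l\in C$. So no outside position beats a member of $C$ in either tournament.

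Now remove $C$. For $i,j\notin C$, the numbers $\Gamma_{ji}$ and $\Gamma'_{ji}$ do not change. In terms of the original $\beta_j$, the left side of \eqref{eq:DEL} falls by $3(\beta_j-2)$. The right side falls by $3+3(\beta_j-3)$, which is the same amount. The remaining tournaments therefore satisfy the hypotheses, and we can repeat the argument. Every position is eventually removed, because $\alpha_j$ is finite.
\end{proof}

By Lemmas \ref{lem:limit} and \ref{lem:tour}, every rounding of our limit $(e,e')$ has this form. In this form each tournament determines the other. A fractional pair would give two roundings that agree for one player and differ for the other, which is impossible. So $(e,e')$ is itself of this form. Identify each triple with $\ZZ_3$ so that $j+1$ beats $j$ for Alice, and $j-1$ beats $j$ for Bob.

\vskip10pt
\noindent\textbf{Step 6.} We return to the equilibria $(f,g)$. Fix $r\leqslant R$ and let $D=C_1\cup\dots\cup C_{r+1}$. The following estimates hold uniformly in $x$ and $k$:
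\begin{align}
B_k(x)&=O(p)&&\text{if }k\in D\setminus x,\label{eq:s1}\\
1-B_k(x)&=p\,\big|\{j\notin x:j\text{ beats }k\text{ for Bob}\}\big|+o(p)&&\text{if }k\in D\cap x,\label{eq:s2}\\
1-B_k(x)&\geqslant p\,|D\setminus x|-o(p)&&\text{if }k\notin D.\label{eq:s3}
\end{align}
The first two follow directly from regularity. For the third, let $j\in D$ and $k\notin D$. Given $j\in y$, Bob names $j$ unless $y$ contains another position of $D$ or an event of probability $o(p)$ occurs. Hence
\[
B_{kj}\geqslant\PP[g(y)=j,\ j\in y\mid k\in y]=\PP[g(y)=j,\ k\in y\mid j\in y]\geqslant p-|D|p^2-o(p).
\]
Summing over $j\in D\setminus x$ gives \eqref{eq:s3}.

Let $x$ start at $C_r$, and put $m=3(r-1)$. Call $(1-B_k(x))/p$ the \emph{cost} of $k$. Alice names a position of least cost. By \eqref{eq:s1} and \eqref{eq:s2}, she never names a position in $D\setminus x$. In particular she never names one in an earlier triple. The other costs are as follows, up to a uniform $o(1)$.

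\emph{Case 1: $x\cap C_r=\{j\}$.} Position $j$ costs $m+1$. Every other position costs at least $m+2$.

\emph{Case 2: $x\cap C_r=C_r\setminus\{u\}$.} Position $u-1$ costs $m$. Every other position costs at least $m+1$.

\emph{Case 3: $x\supseteq C_r$.} Positions in $C_r$ cost $m$. A position $k\in C_{r+1}\cap x$ costs $m$ if $k-1\in x$, and $m+1$ otherwise. Positions outside $D$ cost at least $m+|C_{r+1}\setminus x|$.

For small $p$, the first two cases show that Alice follows the triple rule on $C_r$. In the third case, suppose $x\not\supseteq C_{r+1}$ and Alice names $k\notin C_r$. Then $k\in C_{r+1}$ and $x\cap C_{r+1}=\{k-1,k\}$, so she follows the triple rule on $C_{r+1}$. The same argument applies to Bob. \qed

\subsection{Proof of Theorem \ref{th:value}}

By \eqref{eq:dual} and Proposition \ref{pr:lower}, it suffices to show that $V(p)\leqslant\lV(p)+O(p^{10})$. For small $p$, choose $h$ and a pair $(f,g)$ that is optimal for height $h$, with $S(f,g)\geqslant V(p)-p^{12}$. Apply Theorem \ref{th:structure} with $R=3$.

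\vskip10pt
\noindent\textbf{Step 1.} We bound the gain from passing. Let $r\in\{1,2\}$ and $u\in C_{r+1}$. Consider the event that a stack starts at $C_r$, contains $C_r$, and has $u$ as its only white position in $C_{r+1}$. Let $m_{r,u}$ be the conditional probability that Alice passes on seeing such a stack. Let $n_{r,u}$ be the same for Bob.

In the first event of \eqref{eq:Delta}, both players name positions outside $C_r$. By Theorem \ref{th:structure}, both stacks then have at least two black positions in $C_{r+1}$. The cases in which one of them has three have total probability $O(p^{11})$. In the other cases both players follow the triple rule on $C_{r+1}$. So this event has probability at most
\begin{equation}\label{eq:gain}
p^{10}\sum_{u\in C_{r+1}}m_{r,u}\,n_{r,u-1}+O(p^{11}).
\end{equation}

\vskip10pt
\noindent\textbf{Step 2.} One of the three terms in \eqref{eq:gain} is offset by a loss. Suppose $y$ starts at $C_{r+1}$ and contains it. By Theorem \ref{th:structure}, Bob then names a position of $C_{r+1}$ with conditional probability $1-O(p^2)$. So he names some $u_r\in C_{r+1}$ with conditional probability at least $1/4$.

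Pair such a $y$ with a stack $x$ counted by $m_{r,u_r}$. Then only Alice is right. These pairs belong to the second event of \eqref{eq:Delta}. For small $p$ their probability under $\PP^r$ is at least
\[
p^5q\,m_{r,u_r}\cdot q^3p^3/4\geqslant p^{10}m_{r,u_r}.
\]
Therefore
\[
\Delta_r\leqslant p^{10}\gamma_r+O(p^{11}),\qquad\text{where }\gamma_r=\sum_{u\neq u_r}m_{r,u}\,n_{r,u-1}\in[0,2].
\]

\vskip10pt
\noindent\textbf{Step 3.} Passing at both levels causes a further loss. Pair a stack $x$ that is counted by some $m_{1,u}$ and misses $C_3$ with a stack $y$ counted by some $n_{2,v}$. Alice names a position of $C_2\subseteq y$, and Bob names a position of $C_3$, so only Alice is right. These pairs belong to the second event of \eqref{eq:Delta} for $r=1$. They were not counted in Step 2, where Bob named a position of $C_2$. Their probability is at least
\[
p^{10}\Big(\sum_um_{1,u}\Big)\Big(\sum_vn_{2,v}\Big)-O(p^{11})\geqslant p^{10}\gamma_1\gamma_2-O(p^{11}).
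\]
The function $\gamma_1+\gamma_2-\gamma_1\gamma_2$ is affine in each variable, and is at most $2$ at the corners of $[0,2]^2$. Hence
\[
\Delta_1+q^6\Delta_2\leqslant p^{10}(\gamma_1+\gamma_2-\gamma_1\gamma_2)+O(p^{11})\leqslant2p^{10}+O(p^{11}).
\]

\vskip10pt
\noindent\textbf{Step 4.} Apply Proposition \ref{pr:account} at levels $1$ and $2$. Under $\PP^3$ the players face the same game on the remaining positions, so $S_3\leqslant V(p)$. Thus
\[
V(p)-p^{12}\leqslant S_1\leqslant(1+q^6)W+2p^{10}+O(p^{11})+q^{12}V(p).
\]
By \eqref{eq:lV}, this says that $(1-q^{12})\big(V(p)-\lV(p)\big)\leqslant O(p^{11})$. Since $1-q^{12}\geqslant p$, the theorem follows. \qed

\end{document}
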